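\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{booktabs}

\def\tb{{\bar t}}
\def\bb{{\bar b}}
\def\kh{{\hat k}}
\def\Qc{{\cal Q}}

\begin{document}

\begin{frontmatter}
\title{Interconnection of the hadronic $W$ decay at NNLO QCD \\ in semileptonic $t\bar t$ production at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this contribution, we go beyond the complete NLO description of off-shell top-quark pair production in the $\ell+j$ channel by computing the gluon interconnection between the hadronic $W$ decay and the rest of the event. This effect starts at NNLO and has no counterpart in the dilepton channel. At leading power in the widths, we obtain the sum of its double-virtual, real-virtual and double-real parts. The result is differential in the three reconstructed masses and exact in colour and in the jet radius. The correction to the $M_{jj}$ line is symmetric. For generic Born kinematics, the loss from a window $|M_{jj}-m_W|<\Qc$ falls as $1/\Qc^2$, with an explicit coefficient. The centroid of the hadronic top-quark line moves upwards by an amount that is independent of the production mechanism. For narrow jets and without cuts, the average shift lies between $0.045\,\alpha_s^2\Gamma_W$ and $0.055\,\alpha_s^2\Gamma_W$.
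\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

Many LHC measurements of top-quark properties rely on the $\ell+j$ channel, where one top quark and one $W$ boson can be reconstructed from jets. The mass $M_{jj}$ of the two light jets is used to select events, and the three-jet mass $M_{bjj}$ is used to determine $m_t$. Both are sensitive to gluons that link the $W$ decay products to the other coloured particles of the event.

The most complete fixed-order off-shell prediction for this channel is that of Mans, Stremmer and Worek \cite{Mans:2026,Mans:2025czh}. It contains all NLO QCD and electroweak corrections, also in the presence of the cut $|M_{jj}-m_W|<\Qc$ with $\Qc=20$ GeV. NLO QCD results at fixed order and with parton showers were given in Refs.~\cite{Denner:2017kzu,Jezo:2023}, and off-shell NNLO predictions are being developed for leptonic decays \cite{Buonocore:2025}. None of these calculations contains the link just described in its resonant part. The $W$ boson is a colour singlet, so two gluons are needed, and the effect enters at $\mathcal O(\alpha_s^4\alpha^4)$. Interconnection between the top quarks themselves is known at one loop \cite{Beenakker:1999}. For hadronic $W$ decays, the perturbative effect has been estimated \cite{Sjostrand:1993} and studied for six-jet final states \cite{WW6j}, in both cases for $e^+e^-\to W^+W^-$. We know of no calculation of it for the $\ell+j$ channel.

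In this contribution, we compute this NNLO term at leading power in $\Gamma/m$. It is the only class of resonant NNLO QCD diagrams that is not a product of the decay $W\to$ partons and the process with a colourless $W$ boson. The general result is given by Eqs.~\eqref{eq:master}, \eqref{eq:square} and \eqref{eq:X}. From it we derive the correction to the fiducial cross section, Eqs.~\eqref{eq:window} and \eqref{eq:asym}, and the shift of the reconstructed top-quark mass, Eq.~\eqref{eq:shift}.

We build on several known ideas. The soft-gluon description of non-factorizable corrections is taken from Refs.~\cite{Fadin:1993,Melnikov:1993,Melnikov:1995,Chapovsky:2001,Beneke:2004}, where their cancellation in inclusive rates is also discussed. The iteration of abelian exchanges was worked out in Ref.~\cite{Chapovsky:2001}, and a conjugate-space form of it appears in Ref.~\cite{Ahmadova:2026}. The abelian nature of colour-singlet two-gluon exchange was used for vector-boson fusion in Ref.~\cite{Liu:2019}.

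\section{Process definition and computational framework}
\label{sec:framework}

We consider
\begin{equation}
pp\to t\,\tb+X\,,\qquad t\to b\,W^+(\to q\bar q')\,,\qquad \tb\to\bb\,\ell^-\bar\nu_\ell\,,
\end{equation}
with massless $b$ quarks and away from the $t\tb$ threshold. The on-shell Born configuration $\Phi$ is assumed to pass the fiducial cuts, so its four final-state partons form separate jets. The resonances $r=t,\tb,W$ have four-velocities $v_r$. The light-like directions of $q,\bar q',b,\bb$ are $n_1,n_2,n_b,n_\bb$. We measure
\begin{equation}
\Delta_W=\frac{M_{jj}^2-m_W^2}{2m_W}\,,\qquad
\Delta_t=\frac{M_{bjj}^2-m_t^2}{2m_t}\,,\qquad
\Delta_\tb=\frac{M_{\bb\ell\nu}^2-m_t^2}{2m_t}\,.
\end{equation}
At leading power, all other cuts act on $\Phi$ only.

\paragraph{Proper-time representation}
Our starting point is the standard pole expansion \cite{Fadin:1993,Chapovsky:2001,Beneke:2004}. Gluons that connect different stages of a resonant process contribute at leading power only if they are soft. They then couple eikonally, and each resonance propagator becomes
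\begin{equation}
\frac{i}{\Delta+v\cdot k+i\Gamma/2}=\int_0^\infty d\tau\,e^{i\tau(\Delta+v\cdot k+i\Gamma/2)}\,.
\end{equation}
The factors $e^{i\tau v\cdot k}$ place the production vertex and the three decays at
\begin{equation}
x_0=0\,,\qquad x_t=\tau_tv_t\,,\qquad x_\tb=\tau_\tb v_\tb\,,\qquad y=x_t+\tau_Wv_W\,.
\end{equation}
At fixed proper times, the amplitude is the Born amplitude times Wilson lines along the classical paths. Two lines enter the origin. One line runs from $0$ to $x_t$ and continues along $n_b$, and another runs from $0$ to $x_\tb$ and continues along $n_\bb$. The lines of $q$ and $\bar q'$ start at $y$. Primes denote the conjugate amplitude, and $\delta_r=\tau_r-\tau_r'$.

Write a real gluon momentum as $k=\omega\kh$ with $\kh^0=1$. In the anti-$k_T$ algorithm \cite{Cacciari:2008}, soft gluons are clustered independently of each other, into regions fixed by the hard partons. Let $\Omega_W$ be the region of the two light jets, $\Omega_t$ its union with the $b$ jet, and $\Omega_\tb$ the $\bb$ jet. A gluon in $\Omega_r$ adds $v_r\cdot k$ to $\Delta_r$. When the phases are written in terms of the measured masses, each real gluon therefore carries a factor
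\begin{equation}
e^{-ik\cdot\zeta}\,,\qquad \zeta(\kh)=\sum_r\delta_r\,v_r\,\theta(\kh\in\Omega_r)\,.
\end{equation}
The interconnection part of the cross section is then
\begin{equation}
\frac{d\sigma_{\rm int}}{d\Phi\,d\Delta_t\,d\Delta_\tb\,d\Delta_W}
=\frac{d\sigma_B}{d\Phi}\prod_r\left[\frac{\Gamma_r}{2\pi}\int_0^\infty\! d\tau_r\,d\tau_r'\;
e^{i\Delta_r\delta_r-\Gamma_r(\tau_r+\tau_r')/2}\right]G\,.
\label{eq:master}
\end{equation}
Here $\sigma_B$ is the Born cross section integrated over the resonance masses. The function $G$ is the sum of all cut Wilson-line diagrams in which gluons join the $q\bar q'$ lines to the other lines. Setting $G=1$ would give three normalized Breit--Wigner distributions.

\paragraph{Colour structure}
The $q\bar q'$ lines of the amplitude and its conjugate form one closed colour trace. A diagram with a single gluon attached to this trace vanishes, since ${\rm tr}\,t^a=0$. A diagram with a single gluon attached to the other lines also vanishes, since the trace and its attached gluons cannot carry one free adjoint index. This removes all single exchanges, including those accompanied by hard corrections, and all diagrams with a three-gluon vertex at $\mathcal O(g_s^4)$.

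Only double exchange remains. The normalized trace gives $\delta^{ab}/(2N)$, with $N=3$. Attachments to the colour lines $i$ and $j$ of the rest of the event then give the Born correlator $\langle{\bf T}_i\cdot{\bf T}_j\rangle$, whatever their order and whichever side of the cut they are on. We use all-outgoing colour charges, $\sum_i{\bf T}_i=0$, and $\langle1\rangle=1$. The ordered integrals along the lines thus combine into unordered ones. The measurement factor is also a product over gluons. Including the symmetry factor $1/2$, we obtain
\begin{equation}
G=\frac{1}{4N}\,\big\langle X^aX^a\big\rangle\,,
\label{eq:square}
\end{equation}
where $X^a$ is the sum of real and virtual single exchanges with the colour matrix on the $q\bar q'$ side removed. There is no complex conjugation in Eq.~\eqref{eq:square}. Expanding the square gives the double-virtual, real-virtual and double-real terms.

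\paragraph{Single exchange}
Let $J_W$ be the classical current of the $q\bar q'$ pair and $J^a$ that of all other lines. On the gluon mass shell, their Fourier transforms are
\begin{equation}
\tilde J_W=\frac{i}{\omega}\,e^{ik\cdot y}e_W\,,\qquad
\tilde J^a=\frac i\omega\sum_{V=0,t,\tb}e^{ik\cdot x_V}e_V^a\,,
\end{equation}
with
\begin{equation}
\begin{aligned}
e_W&=\frac{n_1}{n_1\cdot\kh}-\frac{n_2}{n_2\cdot\kh}\,,&
e_t^a&=T_t^a\left(\frac{n_b}{n_b\cdot\kh}-\frac{v_t}{v_t\cdot\kh}\right),\\
e_0^a&=\sum_iT_i^a\frac{p_i}{p_i\cdot\kh}\,,&
e_\tb^a&=T_\tb^a\left(\frac{n_\bb}{n_\bb\cdot\kh}-\frac{v_\tb}{v_\tb\cdot\kh}\right).
\end{aligned}
\end{equation}
The index $i$ runs over the two incoming partons and the two top quarks. For $V=t,\tb$ we write $e_W\cdot e_V^a=T_V^a\,w_V$.

We split the Feynman propagator into an on-shell and a retarded part,
\begin{equation}
D_F(x)=\int\! d\tilde k\;e^{ik\cdot x}-\frac{i}{2\pi}\,\theta(x^0)\,\delta(x^2)\,,\qquad
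d\tilde k=\frac{\omega\,d\omega\,d\Omega}{16\pi^3}\,,
\end{equation}
where $x$ is the point on the $q\bar q'$ lines minus the point on the other lines. With $A^a$ the retarded potential of $J^a$, this gives
\begin{multline}
\frac{X^a}{g_s^2}=-i\int d^4x\,\big(J_W\cdot A^a-J_W'\cdot A'^a\big)\\
+\int d\tilde k\,\Big[\tilde J_W\cdot\tilde J^{a*}+\tilde J_W'^{*}\cdot\tilde J'^a
-e^{-ik\cdot\zeta}\big(\tilde J_W\cdot\tilde J'^{a*}+\tilde J_W'^*\cdot\tilde J^a\big)\Big].
\label{eq:Xraw}
\end{multline}
Each line of Eq.~\eqref{eq:Xraw} is infrared finite, as we shall see, and we evaluate it in four dimensions.

In the second line, each vertex $V$ contributes four exponentials whose coefficients sum to zero. The energy integral is therefore of Frullani type and equals
\begin{multline}
L_V=\ell\big(\kh\cdot(y-x_V'-\zeta)\big)+\ell\big(\kh\cdot(x_V-y'-\zeta)\big)\\
-\ell\big(\kh\cdot(y-x_V)\big)-\ell\big(\kh\cdot(x_V'-y')\big)\,,
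\label{eq:L}
\end{multline}
with $\ell(a)=\ln(0^+-ia)=\ln|a|-\frac{i\pi}{2}\,{\rm sgn}\,a$. The angular integral converges as well. Since $\kh\cdot e_W=\kh\cdot e_V^a=0$, the product $e_W\cdot e_V^a$ grows only as the inverse angle near a parton direction.

For the first line we need $A^a$ at the points $x=y+s\,n_j$ with $s>0$. These lie inside the forward light cones of $0$ and $x_t$. The incoming lines and the $t$ segment have no retarded point there and do not contribute. The $b$ line gives the pure gauge $4\pi A_\mu=\partial_\mu\ln[n_b\cdot(x-x_t)]$. Its integral over the dipole is $\ln(n_b\cdot n_1/n_b\cdot n_2)$, which cancels against the conjugate amplitude. Only the antitop line is left.

Go to the $\tb$ rest frame and write $n=(1,\hat{\bf n})$. Let $z=y-x_\tb=(z^0,{\bf r})$, $r=|{\bf r}|$ and $r_n={\bf r}\cdot\hat{\bf n}$. Outside the forward cone of $x_\tb$ the potential is the Coulomb potential of the antitop, so $4\pi\,n\cdot A=1/|{\bf r}+s\hat{\bf n}|$. Inside the cone it is that of the $\bb$ quark, so $4\pi\,n\cdot A=n\cdot n_\bb/[n_\bb\cdot(z+sn)]$. Integrating up to a large $s_{\max}$ gives $\ln s_{\max}+\Lambda_n$, with
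\begin{equation}
\Lambda_n=\begin{cases}
\ln\dfrac{n\cdot n_\bb}{z\cdot n_\bb}\,,& z^2>0\,,\ z^0>0\,,\\[3mm]
\ln\dfrac{2(r-r_n)}{d_n^2}\,,& z^2<0\,,\ n\cdot z>0\,,\\[3mm]
\ln\dfrac{2}{r+r_n}\,,& n\cdot z<0\,,
\end{cases}
\qquad d_n^2=\frac{2(n\cdot z)(n_\bb\cdot z)}{n\cdot n_\bb}-z^2\,.
\label{eq:Lambda}
\end{equation}
In the first case the quark starts inside the cone, and in the third it never enters it. In the second case it enters at $s_*=-z^2/(2n\cdot z)$. The Coulomb part is then $\ln[(z^0+r_n+2s_*)/(r+r_n)]=\ln[(r-r_n)/n\cdot z]$, and the remaining part is $\ln[2s_{\max}\,n\cdot z/d_n^2]$. The three expressions agree on their common boundaries. The quantity $d_n$ is the length of the component of $z$ transverse to $n$ and $n_\bb$, that is, the impact parameter between the quark and the $\bb$.

With $\chi_0(z)=\Lambda_{n_1}-\Lambda_{n_2}$ and $z'=y'-x_\tb'$, the result is
\begin{equation}
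X^a=-i\alpha_sT_\tb^a\,\big[\chi_0(z)-\chi_0(z')\big]
+\frac{\alpha_s}{4\pi^2}\sum_{V=0,t,\tb}\int d\Omega\;e_W\cdot e_V^a\;L_V\,.
\label{eq:X}
\end{equation}
Equations~\eqref{eq:master}, \eqref{eq:square} and \eqref{eq:X} give the full correction. They require only colour-correlated Born matrix elements and no subtraction terms. Below we use the abbreviation
\begin{equation}
\kappa=\frac{\alpha_s^2C_F}{4N}=\frac{\alpha_s^2}{9}\,.
\end{equation}

\section{Integrated fiducial cross sections}
\label{sec:integrated}

Integrating Eq.~\eqref{eq:master} over a mass $\Delta_r$ sets $\delta_r=0$. If all three masses are integrated over, then $X^a=0$, in agreement with the inclusive cancellation of Refs.~\cite{Fadin:1993,Melnikov:1993}. The window on $M_{jj}$ spoils this cancellation, and we now compute what remains.

\begin{table}[t!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llccc}
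\toprule
Measured mass & Direction & $L_0$ & $L_t$ & $L_\tb$\\
\midrule
$M_{jj}$ & $\kh\in\Omega_W$ & $0$ & $0$ & $-2\pi i\,[\theta(-\kh\cdot z)-\theta(-\kh\cdot z')]$\\
 & $\kh\notin\Omega_W$ & $0$ & $0$ & $0$\\
\midrule
$M_{bjj}$ & $\kh\in\Omega_t$ & $0$ & $0$ & $-2\pi i\,[\theta(-\kh\cdot z)-\theta(-\kh\cdot z')]$\\
 & $\kh\notin\Omega_t$ & $0$ & Eq.~\eqref{eq:Y} & $0$\\
\bottomrule
\end{tabular}
\caption{The functions $L_V$ of Eq.~\eqref{eq:L} when one mass is measured and the other two are integrated over.}
\label{tab:L}
\end{table}

Set $\delta_t=\delta_\tb=0$, so that $x_V=x_V'$ for all $V$. Outside the light jets $\zeta=0$ and $L_V=0$. Inside them $\zeta=y-y'$, and
\begin{equation}
L_V=i\pi\big[{\rm sgn}\,\kh\cdot(y-x_V)-{\rm sgn}\,\kh\cdot(y'-x_V)\big]\,.
\label{eq:sgn}
\end{equation}
For $V=0,t$ both signs are positive, which gives the upper half of Table~\ref{tab:L}. The single exchange is thus a pure phase generated by the antitop, and
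\begin{equation}
G=-\kappa\,\big[\chi(z)-\chi(z')\big]^2\,,\qquad
\chi(z)=\chi_0(z)+\frac1{2\pi}\int_{\Omega_W}\!d\Omega\;w_\tb\,\theta(-\kh\cdot z)\,.
\label{eq:chi}
\end{equation}
This does not depend on the partonic channel or on its colour flow. For $\delta>0$ define the non-negative function
\begin{multline}
S(\delta)=\Gamma_t^2\,\Gamma_W\,e^{-\Gamma_W\delta/2}\int_0^\infty d\tau_t\,d\tau_\tb\,d\tau_W\;
e^{-\Gamma_t(\tau_t+\tau_\tb)-\Gamma_W\tau_W}\\
\times\big[\chi(z+\delta v_W)-\chi(z)\big]^2\,.
\label{eq:S}
\end{multline}
Since $G$ is symmetric under $\tau_W\leftrightarrow\tau_W'$, the correction to the normalized $M_{jj}$ line is
\begin{equation}
f_W(\Delta_W)=-\frac\kappa\pi\int_0^\infty d\delta\,\cos(\Delta_W\delta)\,S(\delta)\,.
\label{eq:fW}
\end{equation}
At leading power the window is $|\Delta_W|<\Qc$, and the fiducial cross section changes by
\begin{equation}
\sigma_{\rm int}=\int_{\rm cuts}d\Phi\,\frac{d\sigma_B}{d\Phi}\,\epsilon(\Qc)\,,\qquad
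\epsilon(\Qc)=-\frac{2\kappa}{\pi}\int_0^\infty\frac{d\delta}{\delta}\,\sin(\Qc\delta)\,S(\delta)\,.
\label{eq:window}
\end{equation}

The Breit--Wigner tail outside the window has weight $\Gamma_W/(\pi\Qc)$, so one might expect $\epsilon\sim\kappa\Gamma_W/\Qc$. This term is absent. We show this at fixed generic $\Phi$. By generic we mean that $v_t,v_\tb,v_W$ are linearly independent, that none of $n_1,n_2,n_\bb$ lies in their span, and that the rays found below do not lie on the boundary of the integration region.

We need $S$ at small $\delta$. The function $\chi$ is homogeneous of degree zero in the proper times. The derivative of the jet term in Eq.~\eqref{eq:chi} is an integral over the circle $\kh\cdot z=0$. It grows at most logarithmically when this circle approaches $n_1$ or $n_2$, and is therefore square integrable. By Eq.~\eqref{eq:Lambda}, $\chi_0$ is continuous with locally bounded derivatives, except on the rays where $r=0$ or $d_{n_j}=0$. Its other possible singularities require $z\parallel n_\bb$ or ${\bf r}\parallel\pm\hat{\bf n}_j$, which genericity excludes. Away from these rays we can expand the bracket in Eq.~\eqref{eq:S}, and obtain a term proportional to $\delta^2$. Near each ray the derivative grows as the inverse of the two-dimensional distance to the ray. The integral of its square is logarithmic and is cut off at a distance of order $\delta$. Hence
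\begin{equation}
S(\delta)=\delta^2\big[(A_0+A_1+A_2)\ln(1/\delta)+{\rm const}+o(1)\big]\,,
\label{eq:Ssmall}
\end{equation}
with one coefficient for each ray.

The ray $r=0$ is $\tau_t=\tau_W=0$. Near it, $z$ lies in the backward light cone and the jet term is constant. In the $\tb$ rest frame, ${\bf r}=\tau_t{\bf v}_t+\tau_W{\bf v}_W$. Let $\varphi$ be the angle of ${\bf r}$ measured from ${\bf v}_W$, and let $\varphi_0$ be that of ${\bf v}_t$. Then $d\tau_t\,d\tau_W=r\,dr\,d\varphi/(|{\bf v}_t||{\bf v}_W|\sin\varphi_0)$ and $\partial\varphi/\partial\tau_W=-|{\bf v}_W|\sin\varphi/r$. The coefficient of $\int dr/r$ is
\begin{equation}
A_0=\frac{\Gamma_t\Gamma_W\,|{\bf v}_W|}{|{\bf v}_t|\sin\varphi_0}\int_0^{\varphi_0}d\varphi\,\sin^2\!\varphi
\left[\frac{d}{d\varphi}\ln\frac{1+\hat{\bf r}\cdot\hat{\bf n}_2}{1+\hat{\bf r}\cdot\hat{\bf n}_1}\right]^2 .
\label{eq:A0}
\end{equation}

The ray $d_{n_j}=0$ describes a collision of quark $j$ with the $\bb$. Let ${\bf u}_r$ be the two-dimensional component of $v_r$ transverse to $n_j$ and $n_\bb$. The impact parameter ${\bf d}=\tau_t{\bf u}_t-\tau_\tb{\bf u}_\tb+\tau_W{\bf u}_W$ vanishes for $\tau_r=\lambda c_r$, where
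\begin{equation}
c_t={\bf u}_W\times{\bf u}_\tb\,,\qquad c_\tb={\bf u}_W\times{\bf u}_t\,,\qquad c_W={\bf u}_\tb\times{\bf u}_t\,.
\end{equation}
The singularity is present if the three $c_r$ have the same sign and $n_j\cdot z>0>n_\bb\cdot z$ on the ray. We set $\Theta_j=1$ in that case and $\Theta_j=0$ otherwise. Near the ray, $\chi=\mp\ln{\bf d}^2+\dots$ and the measure is $d^2{\bf d}\,d\lambda$. Using $\int d^2{\bf d}\,(2\,{\bf d}\cdot{\bf u}_W/{\bf d}^2)^2=4\pi{\bf u}_W^2\int d\ln|{\bf d}|$, we find
\begin{equation}
A_j=4\pi\,{\bf u}_W^2\,P_j\,,\qquad
P_j=\frac{\Theta_j\,\Gamma_t^2\,\Gamma_W}{\Gamma_t|c_t|+\Gamma_t|c_\tb|+\Gamma_W|c_W|}\,,\qquad j=1,2\,.
\label{eq:Aj}
\end{equation}

Rescaling the proper times shows that $S$ depends on $\delta$ only through $\delta\Gamma_t$ and $\delta\Gamma_W$. It is analytic for ${\rm Re}\,\delta>0$, and Eq.~\eqref{eq:Ssmall} also holds there, because a phase of $\delta$ only makes the widths complex. In Eq.~\eqref{eq:window} we may thus write the sine as ${\rm Im}\,e^{i\Qc\delta}$, rotate the contour by $\pi/4$, and integrate term by term. Since ${\rm Im}\int d\delta\,\delta\,e^{i\Qc\delta}=0$ and ${\rm Im}\int d\delta\,\delta\ln\delta\;e^{i\Qc\delta}=-\pi/(2\Qc^2)$,
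\begin{equation}
\epsilon(\Qc)=-\frac{\alpha_s^2}{9}\,\frac{A_0+A_1+A_2}{\Qc^2}+o(\Qc^{-2})\,.
\label{eq:asym}
\end{equation}
The leading term is a loss of events, and it does not depend on the jet radius.

The terms $A_{1,2}$ allow an independent check of the normalization. The quantity $P_j$ is the classical probability density of the impact parameter at ${\bf d}=0$. Small-angle quark scattering has $d\sigma/d^2{\bf q}=8\kappa/|{\bf q}|^4$, and it changes $\Delta_W$ by $-{\bf u}_W\cdot{\bf q}$. The probability of being scattered out of the window is therefore $4\pi\kappa\,{\bf u}_W^2P_j/\Qc^2$, in agreement with Eq.~\eqref{eq:asym}.

For orientation, take $\alpha_s=0.3$, $\Gamma_t=1.33$ GeV, $\Gamma_W=2.1$ GeV and $\Qc=20$ GeV. The natural size of Eq.~\eqref{eq:asym} is then $\kappa\Gamma_t\Gamma_W/\Qc^2\approx7\times10^{-5}$, compared with $\kappa\Gamma_W/\Qc\approx10^{-3}$ for the absent term. These numbers are not predictions for $\sigma_{\rm int}$, for two reasons. First, the expansion is not uniform in $\Phi$, since $A_0$ becomes large when a quark is aimed at the antitop. The phase-space integral must therefore be taken with Eq.~\eqref{eq:window}. Second, for so wide a window the neglected power corrections, of order $\kappa\Gamma_W/m_W\approx3\times10^{-4}$, can be as important as the leading-power term.

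\section{Differential distributions}
\label{sec:differential}

We discuss two observables, $M_{jj}$ and $M_{bjj}$, each with the other masses integrated over. The first is given by Eq.~\eqref{eq:fW}. The function $f_W$ is even, integrates to zero because $S(0)=0$, and is negative at $\Delta_W=0$. Interconnection at $\mathcal O(\alpha_s^2)$ therefore lowers the $W$ peak but does not displace it. This holds at every Born configuration and for every jet radius.

For $M_{bjj}$ we set $\delta_W=\delta_\tb=0$ and write $\delta=\delta_t$. Now $y-y'=x_t-x_t'=\delta v_t$, and $\zeta=\delta v_t$ inside $\Omega_t$ and zero outside. The vertices $V=0,\tb$ behave as in Eq.~\eqref{eq:sgn}. For $V=t$, the four terms of Eq.~\eqref{eq:L} cancel inside $\Omega_t$. Outside, the first two arguments are $\kh\cdot(\delta v_t\pm\tau_Wv_W)$ and the last two are $\pm\tau_W\,\kh\cdot v_W$. With $\sigma=0^+-i\delta$ and $\eta=\kh\cdot v_t/\kh\cdot v_W$, this gives
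\begin{equation}
L_t=\ln\left(1+\frac{\sigma^2\eta^2}{\tau_W^2}\right),\qquad
Y\equiv\frac1{4\pi^2}\int_{\kh\notin\Omega_t}d\Omega\;w_t\,L_t\,.
\label{eq:Y}
\end{equation}
Let $Z=\chi(z)-\chi(z')$, with $\Omega_W$ replaced by $\Omega_t$ in Eq.~\eqref{eq:chi}. Then $X^a=\alpha_s(T_t^aY-iT_\tb^aZ)$, and
\begin{equation}
G=\kappa\,\big(Y^2-Z^2\big)-\frac{i\alpha_s^2}{2N}\,\langle{\bf T}_t\cdot{\bf T}_\tb\rangle\,YZ\,.
\label{eq:Gtop}
\end{equation}
The correction to the normalized top-quark line is
\begin{equation}
f_t(\Delta_t)=\int\frac{d\delta}{2\pi}\,e^{i\Delta_t\delta}F(\delta)\,,\qquad
F(\delta)=e^{-\Gamma_t|\delta|/2}\;\overline G\,.
\end{equation}
The bar denotes the average over $\min(\tau_t,\tau_t')$, $\tau_\tb$ and $\tau_W$, each distributed exponentially with its width.

We define the centroid shift $\mu$ as the first moment of $f_t$, taken with a smooth symmetric cutoff $D$ on $\Delta_t$ in the range $\Gamma\ll D\ll m_t$. It equals $iF'(0)$ up to terms that vanish for $\Gamma/D\to0$. To compute it, we use
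\begin{equation}
\begin{gathered}
\int_0^\infty d\tau\,\ln\Big(1+\frac{\sigma^2\eta^2}{\tau^2}\Big)\ln\Big(1+\frac{\sigma^2\eta'^2}{\tau^2}\Big)=2\pi\sigma\,K(\eta,\eta')\,,\\
K(\eta,\eta')=(\eta+\eta')\ln(\eta+\eta')-\eta\ln\eta-\eta'\ln\eta'\,.
\end{gathered}
\label{eq:K}
\end{equation}
For $\sigma>0$, both sides vanish at $\eta=0$ and at $\eta'=0$, and their mixed derivatives equal $2\pi\sigma/(\eta+\eta')$. The identity extends to ${\rm Re}\,\sigma\ge0$ by analyticity and continuity.

The function $Y$ depends only on $\tau_W/\sigma$ and falls as $\tau_W^{-2}$. Replacing $e^{-\Gamma_W\tau_W}$ by one therefore changes $\overline{Y^2}$ by $\mathcal O(\delta^2)$. Equation~\eqref{eq:K} then shows that $\overline{Y^2}$ is linear in $\sigma$ at small $\delta$, and the same scaling gives $\overline{|Y|^2}=\mathcal O(|\delta|)$. For generic $\Phi$, the argument leading to Eq.~\eqref{eq:Ssmall} applies with the displacement along $v_t$ and gives $\overline{Z^2}=\mathcal O(\delta^2\ln|\delta|)$. By the Cauchy--Schwarz inequality, $\overline{YZ}=o(\delta)$. Only the first term of Eq.~\eqref{eq:Gtop} survives in the derivative. Thus $F(\delta)=-i\mu\,\delta+o(\delta)$, with
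\begin{equation}
\mu=\frac{\alpha_s^2\,\Gamma_W}{72\pi^3}\int_{\kh,\kh'\notin\Omega_t}d\Omega\,d\Omega'\;w_t(\kh)\,w_t(\kh')\,K(\eta,\eta')\,.
\label{eq:shift}
\end{equation}
The shift is non-negative, because it equals $\kappa\Gamma_W\int_0^\infty d\tau_W\,Y^2$ evaluated at $\sigma=1$. It is independent of $\Gamma_t$ and of the production channel. It depends only on the kinematics of the hadronic top-quark decay and on the jet regions. Equation~\eqref{eq:shift} assumes that $M_{jj}$ is integrated over. With a simultaneous window, Eq.~\eqref{eq:master} has to be used.

For narrow jets, $R\to0$, the integrals extend over the full sphere. They are Lorentz invariant, and we evaluate them in the $W$ rest frame. There the $t$ and $b$ quarks move along a common axis. With $\varrho=m_W/m_t$, the top quark has velocity $\beta=(1-\varrho^2)/(1+\varrho^2)$ and $\gamma=(1+\varrho^2)/(2\varrho)$. Let $c$ be the polar cosine of the gluon and $\pm\xi$, with $\xi\ge0$, those of the two quarks. Then
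\begin{equation}
\eta=\gamma(1-\beta c)=\varrho+\gamma\beta(1-c)\,.
\end{equation}
For a light-like direction $n$ with polar cosine $c_n$, the azimuthal average of $1/(n\cdot\kh)$ is $1/|c-c_n|$, while $n\cdot e_t^a=T_t^a\,(c-c_n)\varrho/[(1-c)\eta]$. The azimuthal average of $w_t$ is therefore $\mp2\varrho\,\theta(\xi-|c|)/[(1-c)\eta]$, and
\begin{equation}
\mu(\xi)=\frac{2\alpha_s^2\,\Gamma_W}{9\pi}\,\varrho^2\int_{-\xi}^{\xi}\frac{dc}{1-c}\int_{-\xi}^{\xi}\frac{dc'}{1-c'}\;\frac{K(\eta,\eta')}{\eta\,\eta'}\,.
\label{eq:narrow}
\end{equation}

The average of Eq.~\eqref{eq:narrow} over the decay angle can be bounded analytically. Without cuts, $\xi\in[0,1]$ has the distribution
\begin{equation}
\tfrac32F_0\,(1-\xi^2)+\tfrac34(1-F_0)(1+\xi^2)\,,\qquad F_0=\frac1{1+2\varrho^2}\,.
\end{equation}
Denote averages over it by $\langle\cdot\rangle_\xi$, and let $U(\xi)=\ln[(1+\xi)/(1-\xi)]$. We need the moments
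\begin{equation}
\begin{gathered}
I_0=\langle U^2\rangle_\xi=\frac{\pi^2}3+1-3F_0\,,\\
I_1=\langle\xi U\rangle_\xi=\frac{5-3F_0}{4}\,,\qquad
I_3=\langle\xi^3U\rangle_\xi=\frac{53-39F_0}{60}\,.
\end{gathered}
\end{equation}
The kernel is $K=(\eta+\eta')H(p)$, where $H$ is the binary entropy and $p=\eta/(\eta+\eta')$. The inequalities $4p(1-p)\le H(p)/\ln2\le[4p(1-p)]^{1/\ln4}$ \cite{Topsoe:2001} imply
\begin{equation}
4\ln2\;\frac{\eta\eta'}{\eta+\eta'}\le K\le2\ln2\,\sqrt{\eta\eta'}\,.
\end{equation}
For the upper bound, the Cauchy--Schwarz inequality gives
\begin{equation}
\left[\int_{-\xi}^\xi\frac{\varrho\,dc}{(1-c)\sqrt\eta}\right]^2\le\varrho\,U(\xi)\,\big[U(\xi)-U(\beta\xi)\big]\,,
\end{equation}
and we use $U(\beta\xi)\ge2\beta\xi+\frac23\beta^3\xi^3$. For the lower bound, we apply $\int d\nu\,g^{-1}\ge(\int d\nu)^2/\int d\nu\,g$ with $g=\eta+\eta'$. Here $d\nu$ is $dc\,dc'/[(1-c)(1-c')]$ combined with the average over $\xi$, so that $\int d\nu=I_0$ and $\int d\nu\,g=2\varrho I_0+4\gamma\beta I_1$. Together,
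\begin{equation}
\frac{\varrho^2I_0^2}{\varrho I_0+2\gamma\beta I_1}\;\le\;\frac{9\pi}{4\ln2}\,\frac{\langle\mu\rangle_\xi}{\alpha_s^2\Gamma_W}\;\le\;\varrho\left(I_0-2\beta I_1-\tfrac23\beta^3I_3\right).
\end{equation}
For $m_t=172.5$ GeV and $m_W=80.38$ GeV we have $\varrho=0.466$, $\beta=0.643$, $\gamma\beta=0.840$, $I_0=2.198$, $I_1=0.727$ and $I_3=0.430$. The two bounds are $0.467$ and $0.553$, and hence
\begin{equation}
0.045\,\alpha_s^2\,\Gamma_W<\langle\mu\rangle_\xi<0.055\,\alpha_s^2\,\Gamma_W\,.
\label{eq:number}
\end{equation}
The scale of $\alpha_s$ is not fixed at this order, but the natural choice is of the order of the widths. For $\alpha_s=0.3$ and $\Gamma_W=2.1$ GeV, the shift lies between $8$ and $11$ MeV.

\section{Conclusions}

We computed the NNLO interconnection between the hadronic $W$ decay and the rest of the event in the $\ell+j$ channel, which is absent from the complete NLO prediction of Refs.~\cite{Mans:2026,Mans:2025czh}. At leading power in the widths, it is the square of one finite function of the decay times, with exact dependence on colour and on the jet regions. It leaves the position of the $W$ peak unchanged and reduces the acceptance of a wide $M_{jj}$ window only at order $\alpha_s^2\Gamma^2/\Qc^2$ for generic kinematics. It raises the centroid of the reconstructed top-quark line, by about $0.05\,\alpha_s^2\Gamma_W$ for narrow jets without cuts.

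This is one part of the NNLO correction, not a full NNLO cross section. We have not integrated it over the LHC fiducial region, and it does not describe non-perturbative colour reconnection. The remaining resonant NNLO QCD diagrams are products of the hadronic $W$ decay and of amplitudes of the kind needed for the dilepton channel. Once these are available, Eq.~\eqref{eq:master} completes the NNLO QCD prediction at leading power.

\end{document}
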